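\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\bL}{\overline{\Lambda}}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}

\title{A short proof of Lecouturier's bounds for the\\
$p$-rank of the class group of $\Q(N^{1/p})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

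\begin{document}
\maketitle

\begin{abstract}
For primes $p\geq5$ and $N\equiv1\pmod p$, Lecouturier bounded the $p$-rank of the
class group of $\Q(N^{1/p})$ above and below by means of explicit sums of discrete
logarithms. We give a short proof from textbook results. After $N$ is inverted, the
bounds are read off from one genus group, and the logarithms come from the leading
term of a Gauss sum. The argument removes a condition on Bernoulli numbers from the
upper bound, and it also gives the improvement due to Schaefer and Stubley.
\end{abstract}

\tableofcontents

\section{Introduction}

Throughout, $p\geq 5$ and $N\equiv1\pmod p$ are primes, $p^\nu$ is the exact power
of $p$ dividing $N-1$, and $\log:\F_N^\times\to\Z/p^\nu\Z$ is a surjective
homomorphism. We write $\cC_M$ for the $p$-part of the class group of a number field
$M$, and $r_M=\rk\cC_M$ for its minimal number of generators. Choose a $p$-th root
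$\alpha$ of $N$, and put
\[
K=\Q(\alpha),\qquad F=\Q(\zeta_p),\qquad L=F(\alpha).
\]
The norm from $L$ to $F$ is written $\Nm$. Our purpose is to give a short proof of
the bounds for $r_K$ that form the main theorem of Lecouturier's paper \cite{Le}.
They are stated in Theorem~\ref{main} below.

The inequality $r_K\geq1$ is classical. Iimura \cite{Ii}, building on work of
Jaulent \cite{Ja}, estimated $r_K$ by Hilbert symbols. Calegari and Emerton used
modular forms to obtain a criterion in terms of the sum
$\cM=\sum_{k=1}^{(N-1)/2}k\log k$.

\begin{thm}[{\cite[Theorem 1.3(ii)]{CE}}]\label{CE}
If $\cM\equiv0\pmod p$, then $r_K\geq2$.
\end{thm}

Lecouturier found a proof by algebraic number theory, which led him to two
identities. The first is a special case of the second.

\begin{thm}[{\cite[Th\'eor\`eme 5]{Le}}]\label{ab}
If $N=\frac{a^p+b^p}{a+b}$ for integers $a,b$, then
$\log(a+b)\equiv-8\cM\pmod p$.
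\end{thm}

Let $\omega:\F_p^\times\to\Z_p^\times$ be the Teichm\"uller character, extended by
zero to the multiples of $p$. For $i$ in $\Omega=\{1,3,\dots,p-4\}$, put
\[
B_{1,\omega^i}=\frac1p\sum_{a=1}^{p-1}a\,\omega^i(a)\in\Z_p,\qquad
\cS_i=\sum_{k=1}^{N-1}\Big(\sum_{a=1}^{k-1}\omega^i(a)\Big)\log k\in\Z/p^\nu\Z .
\]
Let $\tau_a$ be the automorphism of $L$ that fixes $\alpha$ and sends $\zeta_p$ to
$\zeta_p^a$.

\begin{thm}[{\cite[Th\'eor\`eme 6]{Le}}, when $B_{1,\omega^i}$ is a unit]\label{P}
Let $u\in\Z[\zeta_p]$ have norm $N$, and identify $\Z[\zeta_p]/(u)$ with $\F_N$.
For every $i\in\Omega$,
\[
B_{1,\omega^i}\sum_{a=2}^{p-1}(\omega^i(a)-1)\log\tau_a(u)\equiv\cS_i\pmod{p^\nu}.
\]
\end{thm}

The bounds for $r_K$ involve the following integers.
\begin{itemize}
\item $\mu_1$ is $1$ if $p\mid\cS_1$, and $0$ otherwise.
\item $\mu^*$ is the number of $i\in\Omega$ with $p\nmid\cS_i$.
\item $\mu\leq\mu^*$ is the number of those $i$ for which, in addition, $p$ does not
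divide the Bernoulli number $B_{i+1}$.
\item $n=\dim_{\F_p}E^+/(E^+\cap\Nm L^\times)$, where $E^+$ is the group of real
units of $\Z[\zeta_p]$.
\end{itemize}

\begin{thm}\label{main}
We have
\[
1+\mu_1\ \leq\ r_K\ \leq\ r_F+p-2-\mu^*-n .
\]
\end{thm}

\begin{rem}
With $\mu$ in place of $\mu^*$, this is \cite[Th\'eor\`eme 7]{Le}, up to one
necessary correction. The last term is printed there as the cardinality of
$E/(E\cap\Nm L^\times)$, where $E=\Z[\zeta_p]^\times$. The proof given there
produces $n$, which is $\sum_{\chi\neq\omega}n(\chi)$ in its notation, and the
printed version is false. Indeed, for $p=5$ and $N=11$ we have $r_F=0$ and $\mu=1$.
Neither $\zeta_5$ nor $(1+\sqrt5)/2$ is a fifth power modulo a prime above $11$, so
$E/(E\cap\Nm L^\times)\simeq\F_5^2$. Subtracting the cardinality of this group, or
even its dimension, would give $r_K\leq0$.
\end{rem}

Wake and Wang-Erickson \cite{WWE} later reproved Theorem~\ref{CE} with cup
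products. Schaefer and Stubley \cite{SS} developed that method and obtained
$r_K\leq r_F+p-2-2\mu$. One more paragraph will give us the following form of their
bound.

\begin{thm}\label{SS}
We have $r_K\leq r_F+p-2-\mu^*-\mu$.
\end{thm}

The proof in \cite{Le} filters $\cC_L$ and studies the kernels of the maps between
the graded pieces. It then evaluates the resulting symbols with the Gross--Koblitz
formula and a comparison of the $N$-adic Gamma function with a Stickelberger
element. The proof in \cite{SS} uses the indecomposable representations of
$\Gal(L/\Q)$ in characteristic $p$, their Selmer groups, and duality in Galois
cohomology. Three observations let us dispense with these tools.
\begin{enumerate}
\item The prime of $K$ above $N$ is principal, so inverting $N$ does not change
$\cC_K$. Once this is done, $\mu^*$ and $n$ have the same origin: both count
$N$-units of $F$ that are not norms from $L$.
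\item Each eigenvector in a system of generators of the class group of $\cO_L[1/N]$
contributes at most one generator to $\cC_K$. So the upper bound needs no
filtration.
\item Multiplication by $-p$ modulo $N$ turns an interval into a union of
arithmetic progressions of difference $p$. This converts the leading terms of Gauss
sums directly into $\cS_i$.
\end{enumerate}

The other ingredients are borrowed. Genus theory character by character, and the
twist by $\omega$ in Chevalley's argument on ambiguous classes
(Lemma~\ref{ambiguous}), come from \cite{Ja,Ii}. Our lower bound is a shortened form
of the argument of \cite{Ii,Le}. Genus theory with primes inverted is classical; see
\cite{LZ} for a use with $p=3$. The local condition at $N$ in \cite{WWE,SS} is its
cohomological counterpart. The map $\Lambda$ and the elements $\cG_i$ below are
those of \cite{Le}. The congruence~\eqref{stick} is due to Kummer and Stickelberger.
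It serves another purpose in \cite[\S6]{Le} and, as we recall, also enters the
computation of \cite[\S5]{SS}.

Section 2 lists the textbook results that we use. Section 3 compares $r_K$ with a
genus group, and Section 4 describes that group by logarithms of $N$-units.
Section 5 computes these logarithms, and Section 6 deduces the five theorems. No
result of the research papers just mentioned is assumed.

\section{Review of classical results (and notation)}

Let $\sigma$ generate $S=\Gal(L/F)$, and identify
$T=\Gal(L/K)=\{\tau_a\}$ with $\F_p^\times$ and with $\Gal(F/\Q)$. Then
\[
\tau_a\,\sigma\,\tau_a^{-1}=\sigma^a,
\]
so $T$ acts on $S$ through $\omega$. For a character $\chi:T\to\Z_p^\times$ and a
$T$-module $D$, put $e_\chi=\frac1{p-1}\sum_a\chi(a)^{-1}\tau_a$ and
$D(\chi)=e_\chi(D\otimes\Z_p)$. The functor $D\mapsto D(\chi)$ is exact. The
trivial character is denoted by $\chi_0$, and $e=e_{\chi_0}$.

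The prime $N$ splits completely in $F$. The extension $L/F$ is totally ramified
above $N$ and unramified outside $Np$. We put $U=\cO_F[1/N]^\times$ and
$U_L=\cO_L[1/N]^\times$. Besides Hilbert's Theorem 90, we use the following facts.

\begin{itemize}
\item[(A)] \cite[Proposition 1.5]{Wa} We have
$\Z[\zeta_p]^\times=\zeta_p^{\Z}\cdot E^+$. Hence
$\Z[\zeta_p]^\times(\omega^{-i})=0$ for $i\in\Omega$, since $\omega^{-i}$ is odd and
different from $\omega$.

\item[(B)] \cite[Corollary 5.15, Theorem 6.17]{Wa} For $i\in\Omega$ we have
$B_{1,\omega^i}\equiv B_{i+1}/(i+1)\pmod p$. If $p\nmid B_{i+1}$, then
$\cC_F(\omega^{-i})=0$ (Herbrand). In particular, $B_{1,\omega}\equiv1/12$ and
$\cC_F(\omega^{-1})=0$.

\item[(C)] \cite[Chapters VI, VII]{CF} Let $\mathbf C_M$ be the id\`ele class group
of $M$. The norm and the Artin map give a $T$-equivariant exact sequence
\[
1\to\mathbf C_L/\mathbf C_L^{\sigma-1}\to\mathbf C_F\to S\to1 .
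\]
An element of $F^\times$ is a norm from $L$ if it is a local norm everywhere
(Hasse). In a cyclic extension of local fields, the index of the norm group is the
degree, and the Artin map identifies the units modulo norms of units with the
inertia group.
\end{itemize}

\section{Study of $r_K$ after inverting $N$}

Let $A$ be the $p$-part of the class group of $\cO_L[1/N]$, written additively. Put
\[
I=(\sigma-1)\Z_p[S],\qquad \delta=1+\sigma+\dots+\sigma^{p-1},\qquad H=A/IA .
\]
The subgroups $IA$, $I^2A$ and $A^S$ are stable under $T$.

The only prime of $K$ above $N$ is $(\alpha)$, so $\cO_K$ and $\cO_K[1/N]$ have the
same class group. As $[L:K]$ is prime to $p$, extension of ideals gives
\[
\cC_K\simeq A^T=eA .
\]
Moreover $e\delta=\delta e$ kills $A$, because $(p-1)e\delta$ is the norm from $L$
to $\Q$.

\begin{prop}\label{upper}
We have $r_K\leq\rk H$.
\end{prop}

\begin{proof}
Take a basis of $H/pH$ consisting of eigenvectors for $T$, and lift it to
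eigenvectors $x_1,\dots,x_d$ in $A$. By Nakayama's lemma over the local ring
$\Z_p[S]$, the elements $\sigma^kx_j$ generate the group $A$. So the $e\sigma^kx_j$
generate $eA$. For $x\in A(\chi)$ and $1\leq k\leq p-1$ we have
\[
e\sigma^kx=e\tau_k\sigma\tau_k^{-1}x=\chi(k)^{-1}e\sigma x .
\]
Since $e\delta x=0$, the element $ex$ is also a multiple of $e\sigma x$. Thus
$e\sigma x_1,\dots,e\sigma x_d$ generate $eA$.
\end{proof}

The lower bound requires a lemma on ambiguous classes.

\begin{lem}\label{ambiguous}
We have $A^S(\omega^{-1})=0$.
\end{lem}

\begin{proof}
Let $c\in A^S$ be the class of a fractional ideal $\fa$ of $\cO_L[1/N]$, and write
$\sigma\fa/\fa=(y)$. Then $\Nm y\in U$. Its class $\partial(c)$ in the
$\F_p$-vector space $U/\Nm U_L$ depends only on $c$, and $\partial$ is a
homomorphism. If $\fb=\tau_a\fa$ and $\sigma\fb/\fb=(y')$, then
\[
(\tau_ay)=\sigma^a\fb/\fb=(y'\cdot\sigma y'\cdots\sigma^{a-1}y').
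\]
Taking norms gives $\tau_a\partial(c)=\partial(\tau_ac)^a$.

Now let $c\in A^S(\omega^{-1})$. Then $\partial(c)$ is fixed by $T$, so
$\partial(c)^{p-1}$ is represented by an element of
$\Z[1/N]^\times=\Nm(\pm\alpha^{\Z})$. Hence $\partial(c)=1$, and we may choose $y$
of norm $1$. By Hilbert's Theorem 90, $y=\sigma z/z$ with $z\in L^\times$, and
$z^{-1}\fa$ is fixed by $S$. An ideal fixed by $S$ is the product of an ideal coming
from $F$ and a power of the product of the primes of $L$ above $p$. The second
factor is fixed by $T$. Therefore $c=e_{\omega^{-1}}c$ comes from
$\cC_F(\omega^{-1})$, which is zero by (B).
\end{proof}

\begin{prop}\label{lower}
If $H(\chi_0)\neq0$, then $r_K\geq1$. If in addition $H(\omega^{-1})\neq0$, then
$r_K\geq2$.
\end{prop}

\begin{proof}
The first assertion holds because $H(\chi_0)$ is a quotient of $eA$. For the second,
note that $\sigma^k-1\equiv k(\sigma-1)$ modulo $I^2$. Taking $k=p$, and then summing
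over $0\leq k<p$, we get
\[
p(\sigma-1)\equiv0,\qquad\delta\equiv p\pmod{I^2}.
\]
So $(A/I^2A)^T$, being a quotient of $eA$, is an $\F_p$-vector space. We exhibit
two independent vectors in it.

Choose $x\in A(\chi_0)$ and $x'\in A(\omega^{-1})$ outside $IA$, and put
$y=(\sigma-1)x'$. Then
\[
\tau_ay=\omega(a)^{-1}(\sigma^a-1)x'\equiv y\pmod{I^2A},
\]
so $x$ and $y$ both define elements of $(A/I^2A)^T$. As $x\notin IA$ and $y\in IA$,
it remains to show that $y\notin I^2A$. If $y=(\sigma-1)^2z$, then
$x'-(\sigma-1)z\in A^S$. Lemma~\ref{ambiguous} gives
$x'=e_{\omega^{-1}}(\sigma-1)z\in IA$, a contradiction.
\end{proof}

\section{A criterion by the logarithms of $N$-units}

Fix a prime $\fp$ of $F$ above $N$. It gives embeddings $F\subset\Q_N$ and
$F(\zeta_N)\subset\Q_N(\zeta_N)$. The last field has uniformizer $\pi=\zeta_N-1$ and
residue field $\F_N$. For $k\in\Z$ and a unit $w$ of this field, put
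\[
v(\pi^kw)=\frac{k}{N-1},\qquad\Lambda(\pi^kw)=\log(w\bmod\pi).
\]
Extend both homomorphisms $\Z_p$-linearly to $\Q_N(\zeta_N)^\times\otimes\Z_p$, and
let $\bL$ be $\Lambda$ modulo $p$. From $N=\prod_{k=1}^{N-1}(\zeta_N^k-1)$ we get
$N/\pi^{N-1}\equiv(N-1)!\equiv-1\pmod\pi$. Hence
\[
v(N)=1,\qquad\Lambda(N)=0 .
\]
The kernel of $\bL$ on $\Q_N^\times$ is therefore $N^{\Z}\Q_N^{\times p}$. It has
index $p$ and consists of norms from $\Q_N(\alpha)$. By (C), for $x\in\Q_N^\times$,
\begin{equation}\label{local}
x\text{ is a norm from }\Q_N(\alpha)\iff\bL(x)=0 .
\end{equation}

Let $J$ be the kernel of the norm map from $H$ to the class group of $\cO_F[1/N]$.
Since $H/J$ is a subquotient of $\cC_F$,
\begin{equation}\label{HJ}
\rk H\leq r_F+\rk J .
\end{equation}

\begin{prop}\label{genus}
We have $J(\omega)=0$, and $J(\chi)\simeq\F_p/\bL(U(\chi))$ for $\chi\neq\omega$.
Moreover $J(\chi)=0$ for at least $n$ even characters $\chi$.
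\end{prop}

\begin{proof}
For $M=F$ or $L$, let $W_M$ be the group of id\`eles of $M$ that are units at all
finite places not dividing $N$. The class group of $\cO_M[1/N]$ is the cokernel of
$W_M\to\mathbf C_M$, and $W_F\cap F^\times=U$. Dividing the first two terms of the
sequence in (C) by the images of $W_L$, we find
\[
J\simeq\ker(V\to S),\qquad\text{where }V=W_F/(U\cdot\Nm W_L).
\]
The map $V\to S$ is onto, because $\fp$ is totally ramified in $L$.

Only the places above $N$ and $p$ contribute to $W_F/\Nm W_L$. Write this group
accordingly as $X\oplus Y$. The group $X$ has $p-1$ summands, which $T$ permutes
simply transitively. By \eqref{local}, $\bL$ identifies the summand at $\fp$ with
$\F_p$. So $\bL$, applied to the component at $\fp$, gives $X(\chi)\simeq\F_p$ for
each $\chi$. The group $Y$ is the inertia subgroup of $S$ above $p$, so
$Y=Y(\omega)$. For $\chi\neq\omega$ we conclude that
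$J(\chi)\simeq V(\chi)\simeq\F_p/\bL(U(\chi))$.

If $\nu>1$, then $N$ is a $p$-th power in $\Q_p$, so $Y=0$. If $\nu=1$, then
$\bL(\zeta_p)\neq0$, so $\zeta_p\in U$ has nonzero image in $X(\omega)\oplus Y$. In
both cases $V(\omega)$ has order at most $p$. It maps onto $S$, so $J(\omega)=0$.

Finally, by Hasse's theorem the image of $E^+$ in $X\oplus Y$ has dimension $n$. It
is stable under $T$ and fixed by $\tau_{-1}$. So it is the sum of $n$ of the lines
$X(\chi)$ with $\chi$ even, and $V(\chi)=0$ for these $\chi$.
\end{proof}

\section{The logarithm of a Gauss sum}

Put $m=(N-1)/p$. Let $\psi:\F_N^\times\to\zeta_p^{\Z}$ be the character with
$\psi(t)\equiv t^{-m}\pmod\fp$. For $1\leq a\leq p-1$, put
\[
g_a=-\sum_{t=1}^{N-1}\psi(t)^a\zeta_N^t .
\]
These Gauss sums satisfy $g_a\overline{g_a}=N$ \cite[Lemma 6.1]{Wa}, and
\begin{equation}\label{stick}
g_a\equiv\frac{\pi^{am}}{(am)!}\pmod{\pi^{am+1}} .
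\end{equation}
To see \eqref{stick}, expand $\zeta_N^t=\sum_j\binom tj\pi^j$ and compute modulo
$N$, which is divisible by $\pi^{am+1}$. We have $\sum_tt^{-l}\equiv0$ for
$0<l<N-1$. So $\sum_tt^{-am}\binom tj$ is $0$ for $j<am$, and $-1/(am)!$ for $j=am$.

For $i\in\Omega$, define
\[
\cG_i=\prod_{a=1}^{p-1}g_a^{\,\omega^i(a)}\ \in\
\Z[1/N,\zeta_p,\zeta_N]^\times\otimes\Z_p .
\]

\begin{prop}\label{gauss}
For $i\in\Omega$, we have
\[
\cG_i\in U(\omega^{-i}),\qquad v(\cG_i)=B_{1,\omega^i},\qquad\Lambda(\cG_i)=\cS_i .
\]
Every $x\in U(\omega^{-i})$ satisfies
\begin{equation}\label{identity}
B_{1,\omega^i}\,\Lambda(x)\equiv v(x)\,\cS_i\pmod{p^\nu}.
\end{equation}
\end{prop}

\begin{proof}
The automorphism $\zeta_N\mapsto\zeta_N^t$ of $F(\zeta_N)/F$ multiplies $g_a$ by
$\psi(t)^{-a}$. It fixes $\cG_i$, since $p$ divides $\sum_aa\,\omega^i(a)$. As
$\Z_p$ is flat over $\Z$, it follows that $\cG_i\in U\otimes\Z_p$. If $T$ acts on
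$F(\zeta_N)$ fixing $\zeta_N$, then $g_a=\tau_ag_1$. Hence
$\cG_i\in U(\omega^{-i})$.

By \eqref{stick}, $v(g_a)=a/p$ and $\Lambda(g_a)=-\log((am)!)$. The first equality
gives $v(\cG_i)=B_{1,\omega^i}$. To use the second, let $1\leq b\leq p-1$. As $j$
runs through $(b-1)m<j\leq bm$, the integer $k=bN-pj$ runs through
\[
b,\ b+p,\ \dots,\ b+(m-1)p .
\]
These are all the integers in $[1,N-1]$ congruent to $b$ modulo $p$. Write
$\langle k\rangle\in\{1,\dots,p\}$ for the residue of $k$ modulo $p$. Summing
$\log k=\log(-p)+\log j$ over $1\leq j\leq am$ gives
\[
-\log((am)!)=am\log(-p)-\sum_{\substack{1\leq k\leq N-1\\ \langle k\rangle\leq a}}\log k .
\]
Multiply by $\omega^i(a)$ and sum over $a$. The coefficient of $\log(-p)$ is
$(N-1)B_{1,\omega^i}$, which is $0$ modulo $p^\nu$. Since $\omega^i$ sums to zero
over a period,
\[
\Lambda(\cG_i)=-\sum_{k=1}^{N-1}\Big(\sum_{a=\langle k\rangle}^{p-1}\omega^i(a)\Big)\log k
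=\sum_{k=1}^{N-1}\Big(\sum_{a=1}^{k-1}\omega^i(a)\Big)\log k=\cS_i .
\]

Let $x\in U(\omega^{-i})$. The eigenvector $x^{B_{1,\omega^i}}\cG_i^{-v(x)}$ has
valuation zero at $\fp$, hence at all primes above $N$. So it lies in
$\Z[\zeta_p]^\times(\omega^{-i})$, which is trivial by (A). Applying $\Lambda$ gives
\eqref{identity}.
\end{proof}

\section{Proof of the theorems}

\begin{proof}[Proof of Theorem~\ref{main}]
By Proposition~\ref{genus}, each of the $p-1$ groups $J(\chi)$ has order at most
$p$, and $J(\chi)$ vanishes for $\chi=\omega$ and for $n$ even characters. It also
vanishes for the $\mu^*$ odd characters $\omega^{-i}\neq\omega$ with $i\in\Omega$
and $p\nmid\cS_i$, since then $\bL(\cG_i)\neq0$. Thus $\rk J\leq p-2-\mu^*-n$. The
upper bound follows from Proposition~\ref{upper} and \eqref{HJ}.

The $\Z_p$-module $U(\chi_0)$ is generated by $N$, and $\Lambda(N)=0$. So
$J(\chi_0)\neq0$. If $p\mid\cS_1$, then $\bL$ vanishes on $U(\omega^{-1})$ by
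\eqref{identity}, because $B_{1,\omega}$ is a unit. In that case
$J(\omega^{-1})\neq0$. As $J\subset H$, Proposition~\ref{lower} gives the lower
bound.
\end{proof}

This completes the proof of the main theorem. We now deduce the other statements of
the introduction.

\begin{proof}[Proof of Theorem~\ref{CE}]
By Theorem~\ref{main}, it suffices to show that
\begin{equation}\label{merel}
-3\cS_1\equiv2\cM\pmod p .
\end{equation}
Work modulo $p$, and put $h=(N-1)/2$ and $f(k)=k(k-1)\log k$. Then
$2\cS_1=\sum_{k=1}^{N-1}f(k)$ and $f(N-k)=f(k)$. Hence
$\cS_1=\sum_{k=1}^hf(k)=\sum_{k=1}^hf(2k)$. Now sum the identity
\[
f(2k)-4f(k)=2k\log k+(4k^2-2k)\log2
\]
over $1\leq k\leq h$. The last term contributes $0$, since $p\mid h$ and $p\geq5$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{P}]
Take $\fp=(u)$ and $x=\prod_a\tau_a(u)^{\omega^i(a)}\in U(\omega^{-i})$. Then
$v(x)=1$. Since $N=\prod_a\tau_a(u)$, we have
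\[
\Lambda(x)=\Lambda(x/N)=\sum_{a=2}^{p-1}(\omega^i(a)-1)\log\tau_a(u).
\]
Now apply \eqref{identity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ab}]
The element $u=a+b\zeta_p$ has norm $N$. It does not divide $a$, for otherwise $N$
would divide $a$ and $b$, hence $u$. For $1\leq k\leq p-1$, put
$w_k=a(1-\zeta_p^k)$. Then $w_k\equiv a+b\zeta_p^{k+1}\pmod u$, and in particular
$w_{p-1}\equiv a+b$. Theorem~\ref{P} for $i=1$, with (B) and \eqref{merel}, gives
\[
-8\cM\equiv12\cS_1\equiv\sum_{k=1}^{p-2}k\log w_k
\equiv\log(a+b)+\sum_{k=1}^{p-1}k\log w_k\pmod p .
\]
Pair $k$ with $p-k$ and use $w_k/w_{p-k}=-\zeta_p^k$. The last sum becomes
$\frac12\log(\zeta_p)\sum_{k=1}^{p-1}k^2$, which is $0$ modulo $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{SS}]
Let $i\in\Omega$ satisfy $p\nmid B_{i+1}$ and $p\nmid\cS_i$. It suffices to show
that $H(\omega^{i+1})=0$, since these $\mu$ even characters can then replace the $n$
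even characters in the proof of Theorem~\ref{main}.

Suppose that $H(\omega^{i+1})\neq0$. By (C), $H$ embeds in the finite group
$\operatorname{coker}(\Nm:W_L\to\mathbf C_F)$. This group therefore has a quotient of
order $p$ on which $T$ acts by $\omega^{i+1}$. By the existence theorem of class
field theory and Kummer theory, the quotient corresponds to an extension
$F(x^{1/p})$, with $x$ a nontrivial element of
$(F^\times/F^{\times p})(\omega^{-i})$. The extension is unramified outside $Np$,
and $N=\Nm\alpha$ is a local norm from it at $\fp$. By the skew-symmetry of the
Hilbert symbol, $x$ is a norm from $\Q_N(\alpha)$. So $\bL(x)=0$ by \eqref{local}.

The valuations of $x$ outside $Np$ are divisible by $p$. So is its valuation at
$(1-\zeta_p)$, because $T$ fixes this prime and $\omega^{-i}\neq\chi_0$. Thus
$(x)=\fb^p$ in $\cO_F[1/N]$. The class of $\fb$ comes from $\cC_F(\omega^{-i})$,
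which is zero by (B). Hence $x$ is represented by an element of $U(\omega^{-i})$.
Since $B_{1,\omega^i}$ is a unit, the end of the proof of Proposition~\ref{gauss}
shows that $\cG_i$ generates $U(\omega^{-i})$. So $x$ is the class of $\cG_i^k$ with
$p\nmid k$, and $\bL(x)\equiv k\cS_i\not\equiv0\pmod p$. This is a contradiction.
\end{proof}

\end{document}
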